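# Free Energy of Hot QCD: the Logarithms at Orders $g^7$ and $g^8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of QCD at high temperature is known through order $g^6\log g$, and that of the pure $SU(3)$ gauge theory through order $g^6$. Evolution equations of the dimensionally reduced effective theories are used here to obtain all the logarithmic terms in the next two orders. We determine the logarithms in the five-loop and six-loop vacuum diagrams of electrostatic QCD. We also show that operators of dimension six affect these terms only through a shift of the mass parameter. The coefficients of $g^7\log g$ and $g^8\log^2 g$ follow in closed form for any number of colors and massless flavors. The coefficient of $g^8\log g$ is given in closed form for the pure gauge theory, and in terms of matching coefficients when quarks are present. In the pure $SU(3)$ theory, the constant at order $g^7$ is reduced to one five-loop number, which we do not calculate.

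## 1. Introduction

The free energy fixes the equation of state of the quark-gluon plasma, and it is the standard test of weak-coupling methods at high temperature $T$. It receives contributions from thermal momenta of order $T$, from the electric screening scale $gT$, and from the magnetic scale $g^2T$. Its expansion therefore contains odd powers of $g$ and logarithms of $g$.

The terms of orders $g^2$ and $g^3$ are due to Shuryak and Kapusta [1], the $g^4\log g$ term to Toimela [2], and the $g^4$ term to Arnold and Zhai [3]. The $g^5$ term was found by Zhai and Kastening [4] and by Braaten and Nieto [5]. The latter authors separated the three scales with two effective theories, electrostatic QCD (EQCD) and magnetostatic QCD (MQCD). At order $g^6$ the loop expansion fails [6]. Kajantie, Laine, Rummukainen, and Schröder obtained the $g^6\log g$ term [7] from four-loop calculations in the effective theories [8], and the nonperturbative constant was later measured for $SU(3)$ [9]. Two groups have recently completed the order $g^6$ for the pure gauge theory [10,11].

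Only partial results are available beyond this order. Braaten and Nieto noted that the evolution of the EQCD mass first matters at order $g^7$. The associated three-loop and four-loop logarithms are contained in Ref. [8], for one of the two quartic couplings. Ghişoiu, Möller, and Schröder [12] calculated the mass to three loops in the pure gauge theory, a result since corrected in Ref. [13]. They listed the sources of $g^7$ terms and evaluated the one proportional to the cube of the mass. They left open the five-loop diagrams of EQCD and the operators of higher dimension. To our knowledge, no complete coefficient beyond order $g^6$ has been given.

In this paper we obtain the coefficients of $g^7\log g$, $g^8\log^2g$, and $g^8\log g$. The idea of extracting such logarithms from evolution equations is due to Braaten and Nieto [14]. Andersen, Kyllingstad, and Leganger used it to reach order $g^8\log g$ in $\phi^4$ theory [15]. For QCD, three new steps are needed to combine the published multiloop results. We must find the infrared logarithms of EQCD at five and six loops, control the operators of dimension six, and extend the result of Ref. [8] to both quartic couplings.

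Section 2 identifies the contributions through order $g^8$. Section 3 reduces the operators of dimension six and collects the effective parameters. The main results, (28)–(31), are derived in Section 4. Section 5 describes what is still needed for the nonlogarithmic terms. Section 6 examines the size of the new terms, and Section 7 concludes. The color algebra is in an appendix.

## 2. Separation of Scales through Order $g^8$

We consider $SU(N)$ gauge theory with $n_f$ massless quarks, and set $d_A=N^2-1$ and $C_F=d_A/2N$. As in the calculations at order $g^6$, the starting point is the factorization [5]

$$
F=T\left[f_E(\Lambda_E)+f_M(\Lambda_E,\Lambda_M)+f_G(\Lambda_M)\right]. \tag{1}
$$

The three terms come from the scales $T$, $gT$, and $g^2T$. We work in $3-2\epsilon$ spatial dimensions. The $\overline{\rm MS}$ scales of QCD, EQCD, and MQCD are $\mu$, $\Lambda_E$, and $\Lambda_M$. The EQCD lagrangian is

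$$
{\cal L}_{\rm EQCD}=\tfrac14G^a_{ij}G^a_{ij}+\tfrac12(D_iA_0)^a(D_iA_0)^a+\tfrac12m_E^2A_0^aA_0^a
+\lambda_1({\rm Tr}A_0^2)^2+\lambda_2{\rm Tr}A_0^4+\delta{\cal L}, \tag{2}
$$

with gauge coupling $g_E$ and ${\rm Tr}\,T^aT^b=\delta^{ab}/2$. We hold $\mu/T$ and $\Lambda_E/T$ fixed. Then $f_E$, $g_E^2$, $m_E^2$, and $\lambda_{1,2}$ are power series in $g^2$, and every $\log g$ resides in $f_M+f_G$. Estimates of orders below are understood up to logarithms.

The one-loop term in $f_M$ is of order $m_E^3\sim g^3T^3$. Each further loop built from gauge interactions brings a factor

$$
z=\frac{Ng_E^2}{4\pi m_E}=O(g). \tag{3}
$$

Consider next an operator generated at the scale $T$. Let it contain $k$ factors of $A_0$ or $G_{ij}$, and let $\Delta$ be its dimension in four-dimensional counting. Each field attaches to the matching diagram with a factor of $g$, so the coefficient is at most of order $g^kT^{3-\Delta+k/2}$. In three dimensions the operator has dimension $\Delta-k/2$. One insertion in $f_M$ therefore costs

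$$
g^k\,(m_E/T)^{\Delta-k/2-3}\sim g^{\Delta+k/2-3}. \tag{4}
$$

Parity and reflection of Euclidean time require even numbers of spatial indices and of $A_0$ fields, so $\Delta$ is even. A quartic coupling costs $g^3$, an operator with $\Delta=6$ at least $g^4$, and one with $\Delta\ge8$ at least $g^6$. Through order $g^8$, three classes of terms can thus occur in $f_M$:

- $m_E^3z^j$ with $j\le5$, from diagrams with up to six loops;
- $\lambda_{1,2}\,m_E^2z^j$ with $j\le2$, from diagrams with up to four loops;
- one-loop and two-loop diagrams with a single insertion of an operator with $\Delta=6$.

The term $f_G$ is the vacuum energy of MQCD, a three-dimensional pure gauge theory with coupling $g_M$. Integrating out $A_0$ generates operators with $\Delta\ge6$, whose coefficients are at most of order $g_E^km_E^{3-\Delta}$ [17,18]. Their expectation values scale as $(g_M^2)^{\Delta-k/2}$, so they contribute at order $g^{\Delta+3}T^3$. This is $g^9$ or higher. We therefore need only the minimal MQCD action, with $g_M^2$ known to relative order $z^2$.

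## 3. Parameters in the Effective Lagrangians

### 3.1 Operators of dimension six

The operators with $\Delta=6$ were constructed in Refs. [16,17]. We will not need their coefficients. We simplify them by local field redefinitions, which have unit jacobian in dimensional regularization and leave the partition function unchanged [19]. This technique has been applied to dimensional reduction in Refs. [13,20]. The steps below hold in any number of dimensions.

Take first the operators with two $A_0$ fields. If there is no field strength, integration by parts reduces the operator to $(D^2A_0)^2$, up to commutators of derivatives. If there is one field strength, charge conjugation forces the color tensor to be $f^{abc}$. Moving all derivatives off the field strength leaves $f^{abc}G^a_{ij}(D_iA_0)^b(D_jA_0)^c$ and operators of the type $A_0A_0GG$. One more integration by parts expresses the former through $A_0A_0GG$ and $J^a_jK^a_j$, where

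$$
J_j^a=g_Ef^{abc}A_0^b(D_jA_0)^c,\qquad K_j^a=(D_iG_{ij})^a. \tag{5}
$$

The operators without $A_0$ are $K^2$ and $G^3=f^{abc}G^a_{ij}G^b_{jk}G^c_{ki}$. The $\Delta=6$ part of $\delta{\cal L}$ is therefore

$$
\tfrac12r_1(D^2A_0)^2+r_2\,J\cdot K+r_3K^2+\delta{\cal L}', \tag{6}
$$

with $r_i=O(g^2/T^2)$. Here $\delta{\cal L}'$ contains only operators of the types $G^3$, $A_0A_0GG$, $A_0A_0DA_0DA_0$, and $A_0^6$.

The variations of the first three terms of (2) with respect to $A_0$ and $A_j$ are $(-D^2+m_E^2)A_0$ and $J_j-K_j$. We substitute

$$
A_0\to A_0+\tfrac12r_1(D^2+m_E^2)A_0,\qquad
A_j\to A_j+r_2J_j+r_3(J_j+K_j). \tag{7}
$$

This replaces the first three terms of (6) by

$$
\tfrac12r_1m_E^4A_0^aA_0^a+(r_2+r_3)J^2 . \tag{8}
$$

It also generates terms of order $r_1\lambda_{1,2}$ and $r_ir_j$, which first affect $F$ at order $g^{10}$. We absorb the first term of (8) into $m_E^2$ and the second into $\delta{\cal L}'$.

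Since $\delta{\cal L}'$ has no two-point vertex, it gives no one-loop diagram and no term of order $g^7$. At two loops, the diagrams with a $G^3$ or $A_0A_0GG$ vertex contain a scaleless integral and vanish. The operator $A_0^6$ needs three loops. The operators $A_0A_0DA_0DA_0$ give figure-eight diagrams of the form

$$
\int_{p,q}\frac{u_1p^2+u_2q^2+u_3\,p\cdot q}{(p^2+m_E^2)(q^2+m_E^2)}
=-(u_1+u_2)\frac{m_E^4}{(4\pi)^2}+O(\epsilon). \tag{9}
$$

The coefficients $u_i=O(g^4/T)$ come from convergent one-loop sums over nonzero Matsubara modes, so (9) has no pole and no logarithm. In this basis, the only effect of $\delta{\cal L}$ through order $g^8$ is a nonlogarithmic term of order $g^8$.

### 3.2 Coupling constants

We define

$$
h=\frac{g(\mu)}{4\pi},\qquad L=\log\frac{\mu}{4\pi T}+\gamma ,
$$

where $\gamma$ is Euler's constant. The EQCD gauge coupling is $g_E^2=g^2T(1+e_1h^2+e_2h^4+\dots)$. Both coefficients are known for all $n_f$ [21]. We quote $e_2$ for the pure gauge theory:

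$$
e_1=\frac N3(22L+1)-\frac{4n_f}{3}(L+2\log2),\qquad
e_2\big|_{n_f=0}=e_1^2+\frac{N^2}{9}\left[204L+\frac{341}{2}-10\zeta(3)\right]. \tag{10}
$$

The appendix shows that the quartic couplings enter our calculation only in the combinations

$$
\lambda_S=(N^2+1)\lambda_1+\frac{2N^2-3}{N}\lambda_2,\qquad
\lambda_R=\lambda_1+\frac{N^2+6}{10N}\lambda_2. \tag{11}
$$

At leading order, $\lambda_1=g^4T/4\pi^2$ and $\lambda_2=(N-n_f)g^4T/12\pi^2$ [7,22]. Thus $\lambda_S=g^2T\,Sh^2$ and $\lambda_R=g^2T\,Rh^2$, with

$$
S=\frac{4}{3N}\left[5N^3-(2N^2-3)n_f\right],\qquad
R=4+\frac{2(N^2+6)(N-n_f)}{15N}. \tag{12}
$$

The MQCD coupling is known to two loops [21,23]:

$$
g_M^2=g_E^2\left[1-\frac{z}{12}-\frac{17}{288}z^2+O(g^3)\right]. \tag{13}
$$

The next term is infrared sensitive [17], but it enters $F$ only at order $g^9$. Cubing (13) gives

$$
Y\equiv\frac{g_M^6}{g_E^6}=1-\frac z4-\frac{5}{32}z^2+O(g^3). \tag{14}
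$$

### 3.3 Mass parameter

We write $m_E^2=g^2T^2(M_0+M_1h^2+M_2h^4+\dots)$. The first two coefficients are [5]

$$
\begin{aligned}
M_0&=\frac N3+\frac{n_f}{6},\\
M_1&=\frac{N^2}{9}(22L+5)+\frac{Nn_f}{18}(14L+9-16\log2)-\frac{n_f^2}{9}(2L-1+4\log2)-C_Fn_f .
\end{aligned} \tag{15}
$$

By (8), $M_2$ depends on the operator basis. Our basis has no four-derivative term in the $A_0$ propagator. The parameter $m_E^2$ is then the squared pole mass of the unresummed expansion in full QCD, minus the EQCD counterterm. For the pure gauge theory,

$$
M_2\big|_{n_f=0}=\frac{N^3}{27}\left[484L^2+424L-180L_3+\frac{683}{2}-\frac{56}{5}\zeta(3)\right],
\qquad
L_3=2\log\frac{\Lambda_E}{4\pi T}+\gamma+\frac{\zeta'(-1)}{\zeta(-1)}. \tag{16}
$$

This is Eq. (3.10) of Ref. [12] with three changes.

1. The term $-34\zeta(3)/5$, displayed separately there, represents $-r_1m_E^4$. It is cancelled by (8).
2. The constant $731/2$ is lowered by 24, following Eq. (3.10) of Ref. [13].
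3. The minimal-subtraction scale $\mu_3$ of Ref. [12] is converted using $\Lambda_E^2=4\pi e^{-\gamma}\mu_3^2$.

With quarks, the three-loop mass has been calculated for the field content of the Standard Model [24], and the QCD integrand is studied in Ref. [25]. We keep $M_2$ as a symbol when $n_f>0$. It does not enter the coefficients of $g^7\log g$ and $g^8\log^2g$.

### 3.4 Evolution equations

By Section 3.1 we may now drop $\delta{\cal L}$. The remaining theory is super-renormalizable, and $g_E^2$ and $\lambda_{1,2}$ do not evolve. The exact mass counterterm, Eq. (3.7) of Ref. [12], gives

$$
\Lambda_E\frac{dm_E^2}{d\Lambda_E}=-\frac{2Ng_E^2\lambda_S}{(4\pi)^2}+(\text{terms quadratic in }\lambda_{1,2}). \tag{17}
$$

The counterterm for the unit operator is a polynomial in the parameters of the lagrangian. Since $F$ depends on neither factorization scale,

$$
\Lambda_E\frac{d}{d\Lambda_E}(f_M+f_G)=\text{polynomial in }m_E^2,\ g_E^2,\ \lambda_1,\ \lambda_2, \tag{18}
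$$

$$
\Lambda_M\frac{d}{d\Lambda_M}(f_M+f_G)=0. \tag{19}
$$

## 4. Logarithms in the Free Energy to Order $g^8$

### 4.1 Contribution from the scale $g^2T$

The vacuum energy of MQCD is [7,9]

$$
f_G=-\frac{d_AN^3g_M^6}{(4\pi)^4}\left[b_G\log\frac{\Lambda_M}{2Ng_M^2}+B_G\right],
\qquad b_G=\frac{43}{12}-\frac{157\pi^2}{768}=1.56572. \tag{20}
$$

The constant $B_G$ is nonperturbative. For $N=3$ it is $-0.2\pm0.8$ [9].

### 4.2 Contribution from the scale $gT$

The only scale in the integrals for $f_M$ is $m_E$. Its coefficients are therefore polynomials in

$$
\ell=\log\frac{\Lambda_E}{2m_E},\qquad \ell_M=\log\frac{2m_E}{\Lambda_M}.
$$

We write

$$
f_M=-\frac{d_Am_E^3}{4\pi}\left(W_g+W_\lambda\right), \tag{21}
$$

where $W_g$ is independent of the quartic couplings and $W_\lambda$ is linear in them. Inserting (20) and (14) into (19), we get

$$
\frac{\partial}{\partial\ell_M}(W_g+W_\lambda)=b_G\left(z^3-\frac14z^4-\frac{5}{32}z^5\right)+O(g^6). \tag{22}
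$$

The terms through four loops are given at $\Lambda_E=\Lambda_M$ and $\lambda_2=0$ in Eqs. (6.2)–(6.14) of Ref. [8]. Equation (22) shows that $W_\lambda$ does not depend on $\Lambda_M$ at the order we need. Subtracting the poles, and restoring $\lambda_2$ as explained in the appendix, we have

$$
W_\lambda=\frac{\lambda_S}{4\pi m_E}\left[-\frac14+\left(\ell+\frac14\right)z-\left(\ell^2+\frac\ell2+k_S\right)z^2\right]
+\frac{\lambda_R}{4\pi m_E}\left[5\left(1-\frac{\pi^2}{8}\right)\ell+k_R\right]z^2 . \tag{23}
$$

The constants $k_S$ and $k_R$ will not be needed. The other function is

$$
W_g=\frac13-\left(\ell+\frac34\right)z-\kappa z^2+(b_E\ell+b_G\ell_M+\beta_M)z^3+X_5z^4+X_6z^5, \tag{24}
$$

where $\kappa=\frac{89}{24}-\frac{11}{6}\log2+\frac{\pi^2}{6}=4.08250$ and $\beta_M=-1.39151$. The coefficient of $\ell_Mz^3$ follows from (22). At $\Lambda_E=\Lambda_M$ we have $\ell_M=-\ell$, and Ref. [8] gives $b_E-b_G=\frac{43}{4}-\frac{491}{768}\pi^2$. Hence

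$$
b_E=\frac{43}{3}-\frac{27\pi^2}{32}=6.00585 .
$$

The five-loop and six-loop coefficients $X_5$ and $X_6$ have not been calculated from diagrams, but the evolution equations fix their logarithms. Set $\lambda_1=\lambda_2=0$. By (17), $m_E$ is then independent of $\Lambda_E$, and so is (20). The terms in question are proportional to $g_E^8/m_E$ and $g_E^{10}/m_E^2$. Neither is a polynomial in $m_E^2$, so (18) requires $\partial X_5/\partial\ell=\partial X_6/\partial\ell=0$. Integrating (22) now gives

$$
X_5=c_5-\frac14b_G\,\ell_M,\qquad X_6=c_6-\frac{5}{32}b_G\,\ell_M . \tag{25}
$$

The constants $c_5$ and $c_6$ are defined within EQCD, so they can depend on $N$ but not on $n_f$.

### 4.3 Sum of the contributions

Adding (20) to (21), we find that $\Lambda_M$ cancels:

$$
\begin{aligned}
f_M+f_G=-\frac{d_Am_E^3}{4\pi}\Big\{&\frac13-\Big(\ell+\frac34\Big)z-\kappa z^2+(b_E\ell+\beta_M)z^3+c_5z^4+c_6z^5\\
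&+z^3Y\Big[b_G\log\frac{1}{4\pi z}-\frac{b_G}{3}\log Y+B_G\Big]+W_\lambda\Big\}.
\end{aligned} \tag{26}
$$

We define the expansion coefficients by

$$
F=-(4\pi)^2d_AT^4\sum_nP_nh^n .
$$

Let $M=M_0+M_1h^2+\dots$ and $e=1+e_1h^2+\dots$. The quantities in (26) are

$$
\frac{Tm_E^3}{4\pi}=(4\pi)^2T^4h^3M^{3/2},\qquad z=\frac{Nhe}{\sqrt M},\qquad
\frac{\lambda_S}{4\pi m_E}=\frac{Sh^3}{\sqrt{M_0}}+O(h^5), \tag{27}
$$

and similarly for $\lambda_R$. Up to nonlogarithmic corrections in powers of $h^2$, the logarithms $\ell$ and $\log(1/4\pi z)$ equal

$$
L_E=\log\frac{\Lambda_E}{2gT\sqrt{M_0}},\qquad L_M=\log\frac{\sqrt{M_0}}{Ng}.
$$

Each of these is $\log(1/g)$ plus a constant.

The order $h^7$ receives nothing from $f_E$. It comes from the terms in braces proportional to $z^0$, $z^2$, $z^4$, and $\lambda_Sz$. Using $-\frac13\log Y=z/12+O(z^2)$, we obtain

$$
\boxed{
\begin{aligned}
P_7={}&\sqrt{M_0}\left[NS\Big(L_E+\frac14\Big)+\frac{M_2}{2}-2\kappa N^2e_1\right]\\
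&+\frac{1}{\sqrt{M_0}}\left[\frac{M_1^2}{8}-\frac{\kappa}{2}N^2M_1
+N^4\Big(-\frac{b_G}{4}L_M+\frac{b_G}{12}-\frac{B_G}{4}+c_5\Big)\right].
\end{aligned}} \tag{28}
$$

The logarithms at order $h^8$ come from the terms proportional to $z$, $z^3$, $z^5$, and $\lambda_{S,R}z^2$:

$$
\boxed{
\begin{aligned}
P_8={}&-N^2S\,L_E^2+b_GN^3\left[3e_1-\frac{5N^2}{32M_0}\right]L_M\\
&+\left[3b_EN^3e_1-N(M_2+e_1M_1+e_2M_0)-\frac{N^2S}{2}+5\Big(1-\frac{\pi^2}{8}\Big)N^2R\right]L_E+\text{const}.
\end{aligned}} \tag{29}
$$

In particular, the highest logarithms at the two orders are, for any $N$ and $n_f$,

$$
\begin{aligned}
P_7&=\left\{\frac43\left[5N^3-(2N^2-3)n_f\right]\sqrt{M_0}-\Big(\frac{43}{48}-\frac{157\pi^2}{3072}\Big)\frac{N^4}{\sqrt{M_0}}\right\}\log\frac1g+O(1),\\
P_8&=-\frac{4N}{3}\left[5N^3-(2N^2-3)n_f\right]\log^2\frac1g+O(\log g).
\end{aligned} \tag{30}
$$

For the pure gauge theory, substituting (10), (12), (15), and (16) into (29) gives

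$$
\begin{aligned}
P_8=\frac{N^4}{81}\Big\{&-540L_E^2+b_G\Big[81(22L+1)-\frac{1215}{32}\Big]L_M\\
&+\Big[81b_E(22L+1)-4356L^2-2412L+540L_3-1824+\frac{318}{5}\zeta(3)\\
&\qquad+54\Big(1+\frac{36}{N^2}\Big)\Big(1-\frac{\pi^2}{8}\Big)\Big]L_E\Big\}+\text{const}.
\end{aligned} \tag{31}
$$

None of the logarithmic coefficients involves $B_G$, $c_5$, or $c_6$.

The cancellation of $\Lambda_E$ provides a check. Equation (17) implies $\partial M_2/\partial\log\Lambda_E=-2NS$, in agreement with (16). In (28) this cancels the variation of $NSL_E$. In (29), the terms proportional to $L_E$ in the derivative are $-2N^2SL_E$ from the double logarithm and $+2N^2SL_E$ from $M_2$. They must cancel, since $f_E$ contains no $\log g$, and they do.

### 4.4 Nonzero chemical potentials

The $g^7\log g$ term extends to quark chemical potentials $\mu_f$ of order $T$. The one-loop quark potential is a quartic polynomial in $\mu_f+igA_0$. It leaves $S$ unchanged and adds $\sum_f\mu_f^2/(2\pi^2T^2)$ to $M_0$. Operators odd in $A_0$ now appear [26], but they must be inserted in pairs.

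By (4), the operator $\xi\,{\rm Tr}A_0^3$ costs $g^{3/2}$, and every other odd operator costs at least $g^{7/2}$. The only new term in $f_M$ at order $g^7$ is therefore $\xi^2g_E^2/m_E$. Since $\xi$ has mass dimension $3/2$, it neither evolves in the super-renormalizable theory nor enters (17). The argument leading to (25) then excludes a logarithm of $\Lambda_E$ in this term, and (22) excludes a logarithm of $\Lambda_M$. The first line of (30) thus holds with the shifted $M_0$.

## 5. Outline of Calculation of the Constants

Once $M_2$ and $B_G$ are given, the only unknown in (28) is $c_5$. It is determined by the five-loop vacuum diagrams of (2) with $\lambda_1=\lambda_2=0$ and $\delta{\cal L}=0$. We can predict the pole in their sum and relate its finite part to $c_5$.

Set $\Lambda_E=\Lambda_M=\Lambda$. The logarithm in (20) arises from four-loop diagrams, which carry a factor $\Lambda^{8\epsilon}$. The MQCD counterterm is therefore

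$$
\delta f_M=\frac{d_AN^3g_M^6}{(4\pi)^4}\,\frac{b_G}{8\epsilon}. \tag{32}
$$

Because of the pole, we need the one-loop term in (13) through order $\epsilon$:

$$
\frac{g_E^2}{g_M^2}=1+\frac{Ng_E^2}{6}\int_p\frac{1}{(p^2+m_E^2)^2}+\dots
=1+\frac{z}{12}\left[1+2\epsilon\ell+O(\epsilon^2)\right]+\dots \tag{33}
$$

No EQCD counterterm contributes at five loops, so the sum of the diagrams equals the $g_E^8$ term of $f_M+\delta f_M$. In units of $-d_Am_E^3z^4/4\pi$, the two pieces are $c_5+b_G\ell/4$ and $(b_G/32)(1/\epsilon+2\ell)$. The sum of the diagrams is thus

$$
-\frac{d_AN^4g_E^8}{(4\pi)^5m_E}\left(\frac{\Lambda}{2m_E}\right)^{10\epsilon}
\left[\Big(\frac{43}{384}-\frac{157\pi^2}{24576}\Big)\frac1\epsilon+c_5+O(\epsilon)\right]. \tag{34}
$$

The logarithms have combined into the power $10\epsilon$ required of a five-loop integral. The pole is of infrared origin, and it will serve as a test of a direct evaluation.

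The constant at order $g^8$ is much harder. It requires $c_6$ and the five-loop term in $f_E$, together with the next correction to $\lambda_S$ and the contribution (9).

## 6. Size of the New Terms

For $N=3$ we use the normalization of Ref. [5]:

$$
F=-\frac{8\pi^2}{45}T^4\sum_nF_n\,a^{n/2},\qquad a=\frac{\alpha_s(\mu)}{\pi},\qquad F_n=\frac{720}{2^n}P_n .
$$

At order $g^6$ and $\mu=2\pi T$, (26) gives $-1134.8-65.89\,n_f-7.653\,n_f^2$ for the coefficient of $\log a$ in $F_6$. This agrees with Ref. [7]. The new coefficients (30) become

$$
\begin{aligned}
F_7&=\left[-\frac{2025}{4}\Big(1-\frac{n_f}{9}\Big)\Big(1+\frac{n_f}{6}\Big)^{1/2}+89.17\Big(1+\frac{n_f}{6}\Big)^{-1/2}\right]\log a+\dots,\\
F_8&=-\frac{6075}{16}\Big(1-\frac{n_f}{9}\Big)\log^2a+\dots
\end{aligned} \tag{35}
$$

For three flavors these are $-340.5\log a$ and $-253.1\log^2a$.

For $n_f=0$ it is convenient to choose $\Lambda_E=4\pi T$. Then $L_E=-\frac12\log a$ and $L_M=-\frac12\log a-\log6\pi$. At $\mu=2\pi T$ the inputs are $M_1=2.4495$, $M_2=-175.82$, $e_1=-1.5505$, and $e_2=137.23$. With $t=\log(\mu/2\pi T)$, (28) and (31) give

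$$
\begin{aligned}
F_7&=-417.1\log a+733.8+455.6\left(c_5-\tfrac14B_G\right)-10414.5\,t+1701.6\,t^2,\\
F_8&=-379.7\log^2a+\left(1710.4-17002.3\,t+6125.6\,t^2\right)\log a+\text{const}.
\end{aligned} \tag{36}
$$

The dependence on $t$ can be checked against the running of the coupling, $da/dt=-\frac{11}{2}a^2-\frac{51}{4}a^3$. Let $F_n'$ be the coefficient of $\log a$ in $F_n$. Invariance of $F$ requires

$$
\frac{\partial F_7}{\partial t}=\frac{153}{8}F_3+\frac{55}{4}F_5,\qquad
\frac{\partial F_8'}{\partial t}=\frac{51}{2}F_4'+\frac{33}{2}F_6' .
$$

Both relations hold with the known values $F_3=30$, $F_5=-799.15+247.5\,t$, $F_4'=67.5$, and $F_6'=-1134.76+742.5\,t$.

The table compares terms in the pure $SU(3)$ series at $t=0$, as fractions of the ideal-gas free energy. For the constant in $F_6$ we use the value $-3591\pm17\pm250$ of Ref. [10].

| Term | $\alpha_s=0.05$ | $\alpha_s=0.1$ | $\alpha_s=0.2$ |
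|---|---|---|---|
| $g^5$ | $-0.0255$ | $-0.144$ | $-0.82$ |
| $g^6$, logarithm | $0.0189$ | $0.126$ | $0.81$ |
| $g^6$, constant | $-0.0145$ | $-0.116$ | $-0.93$ |
| $g^7$, logarithm | $0.0009$ | $0.008$ | $0.07$ |
| $g^7$, per unit of $c_5$ | $0.0002$ | $0.003$ | $0.03$ |
| $g^8$, both logarithms | $-0.0009$ | $-0.011$ | $-0.12$ |

At $\alpha_s=0.1$ the logarithms at each new order amount to about one percent of the free energy. This is an order of magnitude below the $g^5$ term and comparable to the present uncertainty in the $g^6$ term. The two new orders have opposite signs and similar sizes. These comparisons are only indicative, because rescaling the argument of a logarithm shifts part of it into the unknown constants.

## 7. Discussion

We have determined the logarithmic terms in the free energy of hot QCD at orders $g^7$ and $g^8$. For the pure $SU(3)$ theory, the first unknown term in the expansion is now the constant at order $g^7$, and it depends on the single number defined by (34). With quarks, the coefficients (30) are complete. In that case the constant at order $g^6$ is still unknown, and the $g^8\log g$ term needs the value of $M_2$ for the given $n_f$.

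The $g^7\log g$ term is the first logarithm at an odd order, and it has two sources. One is the evolution of the electric mass between the scales $T$ and $gT$. The other is the $g^6\log g$ term of the magnetic sector, multiplied by the order-$g$ difference between $g_M$ and $g_E$. The $g^8\log^2g$ term is the first double logarithm. It arises because the coefficient of $g^4\log g$ is proportional to $m_E^2$, which itself evolves.

The constant $c_5$ might be estimated before the five-loop diagrams are evaluated. The remainder of the EQCD vacuum energy beyond four loops can be measured on the lattice [27]. For small quartic couplings and large $m_E/g_E^2$, (26) predicts its leading behavior with $c_5$ as the only new parameter.

## Appendix A. Color Factors for the Quartic Couplings

Write the quartic interaction as $v_{abcd}A_0^aA_0^bA_0^cA_0^d$, with $v=\lambda_1w+\lambda_2d$. Here $w_{abcd}=(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/12$, and $d_{abcd}$ is the symmetrized trace of four fundamental generators.

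Consider a connected vacuum diagram of order $\lambda g_E^{2j}$ with $j\le2$. Its color factor is a sum of terms in which $v$ is contracted with a network of $2j$ structure constants having four free indices. Every connected piece of the network carries a free index, and a piece with exactly one vanishes. Two cases remain.

1. There are two pieces with two free indices each. Each is a numerical multiple of a power of $N$ times a Kronecker delta. The color factor is proportional to $N^jv_{aabb}$.
2. There is one piece with four free indices. Since $v$ is symmetric, the contraction vanishes if two free indices sit on the same structure constant. Otherwise $j=2$, and each of the four structure constants carries one free index. They then form a ring, which is the trace of four adjoint generators.

Let $\rho_{abcd}$ be the symmetrized ring. The identity ${\rm tr}_{\rm adj}A_0^4=2N\,{\rm Tr}A_0^4+6({\rm Tr}A_0^2)^2$ gives $\rho=2Nd+6w$. The standard $SU(N)$ contractions are

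$$
w\cdot w=\frac{d_A(N^2+1)}{48},\qquad w\cdot d=\frac{d_A(2N^2-3)}{48N},\qquad
d\cdot d=\frac{d_A(N^4-6N^2+18)}{96N^2}. \tag{A.1}
$$

With the definitions (11), they yield

$$
v_{aabb}=4\,w\cdot v=\frac{d_A}{12}\lambda_S,\qquad \rho\cdot v=\frac{5d_AN^2}{24}\lambda_R . \tag{A.2}
$$

The coefficients of $N^jv_{aabb}$ and $\rho\cdot v$ do not depend on $N$. At $\lambda_2=0$ and $j=2$, these two structures are proportional to $d_AN^2(d_A+2)\lambda_1$ and $d_AN^2\lambda_1$, which are linearly independent functions of $N$. Both coefficients can therefore be read from Ref. [8]. In the terms linear in its coupling $\lambda$, one replaces $(d_A+2)\lambda$ by $\lambda_S$ and the remaining $\lambda$ by $\lambda_R$. This gives (23).

As a check, for $N=2$ and $3$ both $\lambda_S/(N^2+1)$ and $\lambda_R$ reduce to $\lambda_1+\lambda_2/2$. This is required by the identity ${\rm Tr}A_0^4=\frac12({\rm Tr}A_0^2)^2$ for those groups. The same two combinations appear in a different calculation, in Eqs. (2.5) and (2.6) of Ref. [17].
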